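\documentclass[a4paper,11pt]{amsart}

\usepackage[top=30truemm,bottom=25truemm,left=35truemm,right=35truemm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title[Inversion of adjunction for quotient singularities]
{A short proof of inversion of adjunction for quotient singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\GL}{GL}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
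\newcommand{\bA}{\mathbb{A}}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Nakamura and Shibata on precise
inversion of adjunction and on semi-continuity of minimal log discrepancies
for klt hyperquotient singularities. Both are deduced from one inequality,
which comes from Krull's principal ideal theorem in an affine space of jets.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Minimal log discrepancies measure singularities in the minimal model program,
where they are tied to the termination of flips \cite{Sho04}.
This paper concerns two conjectures about them, on lower semi-continuity (LSC)
and on precise inversion of adjunction (PIA).
The ground field $k$ is algebraically closed of characteristic zero.

\begin{conj}[LSC conjecture, \cite{Amb99}]\label{conj:LSC}
For every log pair $(X,\fa)$, the number $\mld_x(X,\fa)$ is a lower
semi-continuous function of the closed point $x \in X$ in the Zariski topology.
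\end{conj}

Proofs have been given in the following settings.
\begin{itemize}
\item[(\ref{conj:LSC}.1)] Dimension at most three \cite{Amb99}.
\item[(\ref{conj:LSC}.2)] Smooth varieties \cite{EMY03} and normal local
complete intersections \cite{EM04}.
\item[(\ref{conj:LSC}.3)] Quotient singularities \cite{Nak16}.
\item[(\ref{conj:LSC}.4)] Hyperquotient singularities, first in the klt case
\cite{NS22, NS25} and then without this assumption \cite{NS26c}.
\item[(\ref{conj:LSC}.5)] Arbitrary pairs, in recent preprints of Landi
\cite{Lan26} and, over $\mathbb{C}$, of Liu \cite{Liu26}.
\end{itemize}

\begin{conj}[PIA conjecture, {\cite[17.3.1]{Kol92}}]\label{conj:PIA}
If $(X,\fa)$ is a log pair and $D \subset X$ is a normal Cartier prime divisor
which does not lie in the cosupport of $\fa$, then
$\mld_x(X,\fa\cO_X(-D)) = \mld_x(D,\fa\cO_D)$ at every closed point $x \in D$.
\end{conj}

Counterexamples with $D$ not klt exist in every dimension at least five
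\cite{NS26b}. The positive results include the following.
\begin{itemize}
\item[(\ref{conj:PIA}.1)] $X$ is smooth \cite{EMY03} or a local complete
intersection \cite{EM04}.
\item[(\ref{conj:PIA}.2)] $X$ is a quotient of a complete intersection and $D$
is klt \cite{NS22, NS25, NS26a}.
\item[(\ref{conj:PIA}.3)] $\dim X \le 4$ (see \cite{NS26d}).
\item[(\ref{conj:PIA}.4)] $D$ is klt, granted the LSC conjecture in dimension
$\dim X+1$ \cite{GNS26}. See also \cite{Liu26}.
\end{itemize}

Our purpose is to give a short proof of the two main theorems of Nakamura and
Shibata in \cite{NS22}. In both statements, $X=\bA^N_k/G$, where
$G \subset \GL_N(k)$ is a finite group acting freely in codimension one.

\begin{thm}[{$=$ Corollary \ref{cor:PIA}; \cite[Theorem 1.4]{NS22}}]
\label{thm:PIA_intro}
Let $Y \subset X$ be a subvariety of codimension $c$ whose ideal is generated
by $c$ elements at a closed point $x \in Y$.
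Let $D \subset Y$ be a Cartier prime divisor which contains $x$ and is klt
there. Then every $\mathbb{R}$-ideal sheaf $\fa$ on $Y$ whose cosupport does
not contain $D$ satisfies
\[
\mld_x\bigl(Y,\fa\cO_Y(-D)\bigr)=\mld_x(D,\fa\cO_D).
\]
\end{thm}

\begin{thm}[{$=$ Theorem \ref{thm:LSC}; \cite[Theorem 1.2]{NS22}}]
\label{thm:LSC_intro}
Let $Y \subset X$ be a klt subvariety of codimension $c$ whose ideal is locally
generated by $c$ elements. Then $y \mapsto \mld_y(Y,\fa)$ is lower
semi-continuous on the closed points of $Y$ for every $\mathbb{R}$-ideal sheaf
$\fa$ on $Y$.
\end{thm}

The proof in \cite{NS22} works with arc spaces of $k[t]$-schemes which need not
be normal or equidimensional. It requires change of variables formulas for
these schemes and a substitute for their canonical sheaves. It also requires
the theorems of Hacon--McKernan \cite{HM07} and Graber--Harris--Starr
\cite{GHS03}, to show that the schemes carry enough arcs.
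The reduction (\ref{conj:PIA}.4) of Gongyo, Nakamura and Shibata is short, but
it takes as input the LSC conjecture for a hypersurface in $Y \times \bA^2_k$,
which is again a hyperquotient. This input has to come from
(\ref{conj:LSC}.4) or (\ref{conj:LSC}.5). Landi's proof of the latter uses
crepant resolutions by Artin stacks and motivic integration on them.
(We know \cite{Liu26} only through the account in \cite{GNS26}.)

We use none of these results. Let $\Gamma$ be a finite list of conditions
$v(\fa_i) \ge n_i$ on a divisorial valuation $v$ whose center contains $x$, and
let $\Phi_Y(\Gamma)$ be the least log discrepancy of a valuation satisfying
them. We prove that one more order of vanishing of a function $f \in \fm_x$
costs at most one:
\begin{equation}\tag{K}\label{eq:K}
\Phi_Y(\Gamma,\, f \ge m+1) \le \Phi_Y(\Gamma,\, f \ge m)+1.
\end{equation}
There are two steps. For $Y=X$, linear algebra over a power series ring
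expresses $\Phi_X(\Gamma)$ through codimensions of explicit subsets of an affine
space, and \eqref{eq:K} is the principal ideal theorem.
For a klt Cartier divisor $D=(f=0)$ on $Y$, one log resolution shows that
\[
\Phi_D(\Gamma|_D)=\Phi_Y(\Gamma,\, f \ge m)-m \qquad (m \gg 0).
\]
Hence \eqref{eq:K} passes from $Y$ to $D$, and so from $X$ to its klt complete
intersections. Moreover, \eqref{eq:K} says that the right-hand side is
non-increasing in $m$, which gives Theorem \ref{thm:PIA_intro}.
Applying \eqref{eq:K} to a system of parameters gives Theorem
\ref{thm:LSC_intro}. The arc spaces of $Y$ and $D$ never appear.
Apart from resolution of singularities, the only substantial theorem we quote
is the classical plt inversion of adjunction (Theorem \ref{thm:plt}), which is
used in \cite{NS22} as well.

Several ideas are borrowed. Imposing equations on jets, with a scaling action
to keep the locus non-empty, is the method of \cite{EMY03}.
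Twisted arcs and the shift by the age come from \cite{DL02, Yas04}.
Theorem \ref{thm:jets} is a variant of the formulas in \cite{ELM04} and
\cite[Corollary 4.11]{NS22}. We prove it from scratch by means of derivations,
in the spirit of \cite{dFD20}.
The observation that high contact with a plt divisor forces a large log
discrepancy, used in Proposition \ref{prop:limit}, appears in
\cite[Proposition 4.3(2)]{GNS26}.
The comparison of general and generic points in Theorem \ref{thm:LSC} is due to
Ambro \cite{Amb99}.
What we add is the use of \eqref{eq:K} as an inductive statement, which
confines all work with arcs to the ambient affine space.

Section \ref{section:prelim} introduces the function $\Phi$.
Section \ref{section:arcs} establishes \eqref{eq:K} for quotient singularities,
and Section \ref{section:PIA} treats restriction to a divisor.
The two theorems are deduced in Section \ref{section:main}.

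\section{Preliminaries}\label{section:prelim}

\subsection{Notation}

\begin{itemize}
\item Varieties are integral, separated and of finite type over $k$.
Our reference for singularities of pairs is \cite{KM98}.
\item A \textit{valuation at} a closed point $x \in X$ is a valuation
$v \colon k(X)^{\times} \to \mathbb{Z}$ which is non-negative on $\cO_{X,x}$.
Its center is regarded as a closed subvariety. The center contains $x$, and it
may be larger than $\{x\}$.
\end{itemize}

\subsection{Log pairs}

Let $X$ be a normal $\mathbb{Q}$-Gorenstein variety. For a prime divisor $E$ on
a resolution $\pi \colon W \to X$, put $a_E(X):=1+\ord_E(K_W-\pi^*K_X)$.
We call a valuation $v$ \textit{divisorial} if $v=b\ord_E$ for such an $E$ and
some $b \in \mathbb{Z}_{\ge 0}$, and we put $A_X(v):=b\,a_E(X)$.
Note that the trivial valuation is included, with $A_X(v)=0$.

An \textit{$\mathbb{R}$-ideal sheaf} is a formal product
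$\fa=\prod_i \fa_i^{r_i}$ of finitely many non-zero ideal sheaves with real
exponents $r_i>0$, and $(X,\fa)$ is then a \textit{log pair}.
Write $v(\fa):=\sum_i r_i v(\fa_i)$ and $a_E(X,\fa):=a_E(X)-\ord_E(\fa)$.
For $\dim X \ge 1$, the minimal log discrepancy at a closed point $x$ is
\[
\mld_x(X,\fa)=\inf\{A_X(v)-v(\fa) \mid
\text{$v$ is divisorial with center $\{x\}$}\}.
\]
This agrees with the usual definition, in which the value is $-\infty$ as soon
as one log discrepancy over $x$ is negative. For $\dim X=0$ the value is $0$ by
convention.

If $D \subset X$ is a normal Cartier prime divisor, then $X$ is smooth along
the smooth locus of $D$. Hence $K_D=(K_X+D)|_D$, and $D$ is
$\mathbb{Q}$-Gorenstein.

\begin{thm}[{\cite[Theorem 5.50(1)]{KM98}}]\label{thm:plt}
If such a divisor $D$ is klt, then $(X,D)$ is plt near $D$. That is, after $X$
is shrunk around $D$, we have $a_E(X)>\ord_E(D)$ for every prime divisor
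$E \ne D$ over $X$. In particular, $X$ is klt near $D$.
\end{thm}

\subsection{Contact conditions}

Let $X$ be a variety which is klt at a closed point $x$.

\begin{defi}
\begin{enumerate}
\item A \textit{contact condition} at $x$ is a finite list
$\Gamma=(\fa_i \ge n_i)_i$ of non-zero ideals
$\fa_i \subset \fm_x \subset \cO_{X,x}$ and integers $n_i \ge 0$.
A valuation $v$ at $x$ \textit{satisfies} $\Gamma$ if $v(\fa_i) \ge n_i$ for
all $i$. We write $(\Gamma, f \ge m)$ for the list with $(f) \ge m$ appended.

\item We put
\[
\Phi_X(\Gamma):=\min\{A_X(v) \mid
\text{$v$ is a divisorial valuation at $x$ satisfying $\Gamma$}\}.
\]

\item We say that $X$ \textit{satisfies \eqref{eq:K} at $x$} if
$\Phi_X(\Gamma, f \ge m+1) \le \Phi_X(\Gamma, f \ge m)+1$
for all $\Gamma$, all non-zero $f \in \fm_x$ and all $m \ge 0$.
\end{enumerate}
\end{defi}

The minimum exists. Indeed, a large multiple of any divisorial valuation with
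center $\{x\}$ satisfies $\Gamma$, and the numbers $A_X(v)$ are non-negative
with bounded denominators.

Suppose that $\dim X \ge 1$, and let $\fa=\prod_i \fa_i^{r_i}$ be an
$\mathbb{R}$-ideal sheaf. When working at $x$, we discard the factors which are
trivial at $x$. Directly from the definitions,
\begin{equation}\label{eq:mld}
\mld_x(X,\fa)=\inf_{n}\Bigl\{\Phi_X(\Gamma_n)-\sum_i r_i n_i\Bigr\},
\qquad \Gamma_n:=\bigl(\fm_x \ge 1,\ (\fa_i \ge n_i)_i\bigr),
\end{equation}
where $n=(n_i)_i$ runs over the tuples of non-negative integers.

By a \textit{log resolution} of $\Gamma=(\fa_i \ge n_i)_i$ we mean a resolution
$\pi \colon W \to U$ of a neighborhood $U$ of $x$, with a simple normal
crossing divisor $\sum_j E_j$ containing the exceptional locus, such that
\[
K_W+\sum_j(1-a_j)E_j=\pi^*K_X, \qquad
\fa_i\cO_W=\cO_W\Bigl(-\sum_j m_{ij}E_j\Bigr)
\]
for some numbers $a_j$ and $m_{ij}$. The smooth divisors $E_j$ may be
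disconnected or empty. A tuple $u=(u_j)_j$ of non-negative integers is
\textit{admissible} for $\Gamma$ if
\[
\pi^{-1}(x) \cap \bigcap_{u_j>0}E_j \ne \emptyset
\qquad\text{and}\qquad
\sum_j m_{ij}u_j \ge n_i \quad\text{for all $i$}.
\]

\begin{lem}\label{lem:snc}
\begin{enumerate}
\item If a valuation $v$ at $x$, divisorial or not, satisfies $\Gamma$, then
$(v(E_j))_j$ is admissible.
\item $\Phi_X(\Gamma)$ is the minimum of $\sum_j a_ju_j$ over the admissible
tuples $u$.
\end{enumerate}
\end{lem}

\begin{proof}
The center of $v$ on $W$ meets $\pi^{-1}(x)$ because $\pi$ is proper, and it
lies in every $E_j$ with $v(E_j)>0$. Also $v(\fa_i)=\sum_j m_{ij}v(E_j)$.
This gives (1).

For divisorial $v$, the log canonicity of $(W,\sum_j E_j)$ gives
\[
A_X(v)=\Bigl(A_W(v)-\sum_j v(E_j)\Bigr)+\sum_j a_jv(E_j) \ge \sum_j a_jv(E_j).
\]
Conversely, let $u$ be admissible, and choose a component of
$\bigcap_{u_j>0}E_j$ which meets $\pi^{-1}(x)$. The monomial valuation with
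weights $u_j$ at its generic point (the trivial valuation if $u=0$) is a
divisorial valuation at $x$. It satisfies $\Gamma$ and has log discrepancy
$\sum_j a_ju_j$. This gives (2).
\end{proof}

\section{Arc spaces of quotient singularities}\label{section:arcs}

This section establishes \eqref{eq:K} for quotient singularities (Corollary
\ref{cor:K}).

Let $G \subset \GL_N(k)$ be a finite group of order $d$ acting freely in
codimension one, and let $X=\bA^N_k/G=\operatorname{Spec} R$.
Recall that $X$ is klt and Cohen--Macaulay.
Put $L:=k(\bA^N_k)$, so that $G=\operatorname{Gal}(L/k(X))$.
Fix a closed point $x \in X$ and a primitive $d$-th root of unity $\xi$.

\subsection{Twisted arcs and derivations}

A \textit{chart} consists of a point $p \in \bA^N_k$ over $x$, an element
$\gamma \in G$ fixing $p$, and affine coordinates $x_1,\dots,x_N$ centered at
$p$ such that $\gamma(x_i)=\xi^{e_i}x_i$ with $0 \le e_i<d$.
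Put $\age(\gamma):=\sum_i e_i/d$.

Fix a chart. For a field $K \supset k$ and a vector $z \in K[[t]]^N$ with
entries $z_i=\sum_{j \ge 0}z_{ij}t^j$, consider the twisted arc
\[
\alpha_z \colon k[x_1,\dots,x_N] \to K[[t^{1/d}]]; \quad
x_i \mapsto t^{e_i/d}z_i.
\]
We have $\alpha_z \circ \gamma=\sigma \circ \alpha_z$, where $\sigma$ is the
substitution $t^{1/d} \mapsto \xi t^{1/d}$. So for $h \in R$ we may write
\[
\alpha_z(h)=\sum_{n \ge 0}h_n(z)\,t^n,
\]
with $h_n$ a polynomial in the $z_{ij}$. If $z_{ij}$ is given the weight
$e_i+dj$, then $h_n$ is homogeneous of weight $dn$. In particular, it involves
only the $z_{ij}$ with $j \le n$. Also $h_0(0)=h(x)$, and $h_n(0)=0$ for $n>0$.

We call $z$ \textit{fat} if $\alpha_z$ is injective. In that case we regard $L$
as a subfield of $K((t^{1/d}))$. Then $k(X) \subset K((t))$, and $\ord_t$
restricts to a valuation $v_z$ of $k(X)$.

A derivation $\partial \in \Der_k(K)$ acts on $K((t^{1/d}))$ coefficientwise.
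This action is a derivation which kills $t^{1/d}$ and does not decrease
$\ord_t$. Consider the $K$-vector space
\[
T_z:=\{\partial z \mid \partial \in \Der_k(K)\} \subset K[[t]]^N.
\]
For $\ell \ge 1$, let $J_\ell=\bA^{N\ell}_k$ be the affine space with
coordinates $z_{ij}$ $(j<\ell)$, and let $V_\ell(z) \subset J_\ell$ be the
closure of the image of the $K$-point $z \bmod t^\ell$.
In characteristic zero, the transcendence degree of $k(z_{ij} \mid j<\ell)$
over $k$ is the rank of the corresponding $dz_{ij}$ in $\Omega_{K/k}$.
By duality,
\begin{equation}\label{eq:tangent}
\codim V_\ell(z)=\dim_K K[[t]]^N\big/\bigl(T_z+t^\ell K[[t]]^N\bigr).
\end{equation}

The next lemma takes the place of the change of variables formula.

\begin{lem}\label{lem:chain}
Suppose that $z$ is fat and that $v_z$ is a valuation at $x$.
Take a log resolution $(W,\sum_j E_j)$ and a closed point $w$ of the center of
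$v_z$ on $W$. Number the divisors and choose regular parameters $y_1,\dots,y_N$
at $w$ so that the divisors through $w$ are $E_j=(y_j=0)$ for
$1 \le j \le \rho$. For $\partial \in \Der_k(K)$, form the column vector
\[
\theta(\partial):=\Bigl(\frac{\partial y_1}{y_1},\dots,
\frac{\partial y_\rho}{y_\rho},\ \partial y_{\rho+1},\dots,\partial y_N\Bigr).
\]
Then $\theta(\partial) \in K[[t]]^N$, and there is a matrix
$M \in \GL_N(K((t)))$, independent of $\partial$, such that
\[
\partial z=M\,\theta(\partial), \qquad
\ord_t\det M=\sum_j a_jv_z(E_j)-\age(\gamma).
\]
\end{lem}

\begin{proof}
The first assertion holds because $\cO_{W,w} \subset K[[t]]$ and $\partial$
does not decrease $\ord_t$.

The $y_j$ form a transcendence basis of $L$ over $k$. Let $\delta_j$ be the
derivation $y_j\,\partial/\partial y_j$ of $L$ if $j \le \rho$, and
$\partial/\partial y_j$ otherwise. Put $M_{ij}:=t^{-e_i/d}\delta_j(x_i)$.
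The $y_j$ are $G$-invariant, so $\delta_j$ commutes with $\gamma$.
Hence $M_{ij}$ is fixed by $\sigma$ and lies in $K((t))$.
The chain rule $\partial x_i=\sum_j\delta_j(x_i)\,\theta(\partial)_j$ gives
$\partial z=M\theta(\partial)$.

With $\Delta:=\det(\delta_j(x_i))=t^{\age(\gamma)}\det M$, we have
\[
dx_1 \wedge \dots \wedge dx_N
=\Delta\,\frac{dy_1 \wedge \dots \wedge dy_N}{y_1 \cdots y_\rho}.
\]
The $d$-th tensor power of the left-hand side is $G$-invariant. It generates
$\cO_X(dK_X)$, since $\bA^N_k \to X$ is \'etale in codimension one.
Its divisor on $W$ is therefore $d\sum_j(a_j-1)E_j$.
Thus $\Delta^d$ equals $\prod_{j \le \rho}y_j^{da_j}$ times a unit of
$\cO_{W,w}$, and $\ord_t\Delta=\sum_j a_jv_z(E_j)$.
\end{proof}

\subsection{Log discrepancies via jets}

Let $\Gamma=(\fa_i \ge n_i)_i$ be a contact condition at $x$.
Choose generators in $R$ of each $\fa_i$, and a positive integer $\ell$ with
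$\ell \ge n_i$ for all $i$. For each chart, let $C(\Gamma) \subset J_\ell$ be
the closed subset defined by the equations
\[
h_n=0 \qquad (\text{$h$ a chosen generator of $\fa_i$, \ $0 \le n<n_i$}).
\]
It contains the origin because $\fa_i \subset \fm_x$. We write
$\codim_0C(\Gamma)$ for the least codimension in $J_\ell$ of an irreducible
component through the origin.

\begin{thm}\label{thm:jets}
With the minimum taken over all charts, we have
\[
\Phi_X(\Gamma)=\min\{\codim_0C(\Gamma)+\age(\gamma)\}.
\]
\end{thm}

\begin{proof}
We first prove ``$\le$''. Fix a chart and a component $V$ of $C(\Gamma)$
through the origin. Let $K$ be obtained from $k(V)$ by adjoining independent
variables $z_{ij}$ for $j \ge \ell$, and let $z \in K[[t]]^N$ be the
tautological vector. Then $V_\ell(z)=V$. A derivation may take arbitrary values
on the new variables, so $T_z \supset t^\ell K[[t]]^N$.
By \eqref{eq:tangent}, the codimension of $T_z$ in $K[[t]]^N$ is $\codim V$.

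The vector $z$ is fat. Indeed, applying $\partial/\partial z_{i\ell}$ to
$\alpha_z(h)=0$ gives $\alpha_z(\partial h/\partial x_i)=0$, and a proper ideal
stable under all partial derivatives is zero.
If $h \in R$ and $h(x) \ne 0$, then $h_0$ is non-zero at $0 \in V$, so
$v_z(h)=0$. Hence $v_z$ is a valuation at $x$. It satisfies $\Gamma$ because
$V \subset C(\Gamma)$.

Apply Lemma \ref{lem:chain} to a log resolution of $\Gamma$.
It gives $T_z \subset K[[t]]^N \cap M K[[t]]^N$.
By the theory of elementary divisors,
$M=M'\operatorname{diag}(t^{q_1},\dots,t^{q_N})M''$ with
$M',M'' \in \GL_N(K[[t]])$ and $q_i \in \mathbb{Z}$. The intersection then has
codimension $\sum_i\max(q_i,0) \ge \ord_t\det M$ in $K[[t]]^N$.
Together with Lemma \ref{lem:snc}, this gives
\[
\codim V+\age(\gamma) \ge \sum_j a_jv_z(E_j) \ge \Phi_X(\Gamma).
\]

Next we prove ``$\ge$''. Let $v$ attain $\Phi_X(\Gamma)$.
If $v$ is trivial, then all $n_i$ vanish, and a chart with $\gamma=1$ gives the
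value $0$. Otherwise $v=b\ord_{E_1}$, where $b \ge 1$ and $E_1$ is a prime
divisor in a suitable log resolution $(W,\sum_j E_j)$.
Choose a closed point $w \in E_1$ on no other $E_j$, and regular parameters
$y_1,\dots,y_N$ at $w$ with $E_1=(y_1=0)$.
Let $K$ be the algebraic closure of the field generated over $k$ by independent
variables $s_{ij}$ $(1 \le i \le N,\ j \ge 0)$, and put
$s_i:=\sum_j s_{ij}t^j$. Consider the arc
\begin{equation}\label{eq:generic}
y_1=t^bs_1, \quad y_2=s_2, \quad \dots, \quad y_N=s_N.
\end{equation}
Since $K$ is algebraically closed, its value at $t=0$ lifts to a $K$-point at
the generic point of $E_1$. Since $(y_1,\dots,y_N)$ is \'etale near $w$, the
whole arc lifts to a local homomorphism $\cO_{W,E_1} \to K[[t]]$.
We obtain an embedding $k(X) \subset K((t))$ under which $\ord_t$ restricts to
$v$.

We now choose the chart. By Puiseux's theorem, the Galois extension $L/k(X)$ of
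degree $d$ embeds into $K((t^{1/d}))$, and $\sigma$ restricts to some
$\gamma \in G$. The polynomial functions on $\bA^N_k$ are integral over $R$, so
they lie in $K[[t^{1/d}]]$. Setting $t^{1/d}=0$ gives a $K$-point $P$ of
$\bA^N_k$ which is fixed by $\gamma$. The closure of $P$ maps onto the center
of $v$, so it contains a point $p$ over $x$, and $p$ is also fixed by $\gamma$.
Complete $(p,\gamma)$ to a chart by diagonalizing $\gamma$.
The relation $\sigma(x_i)=\xi^{e_i}x_i$ says that $x_i=t^{e_i/d}z_i$ with
$z_i \in K[[t]]$. This defines a fat vector $z$ with $v_z=v$.

Apply Lemma \ref{lem:chain} at $w$. A derivation may take arbitrary values on
the $s_{ij}$, and $s_1$ is a unit. So \eqref{eq:generic} shows that $\theta$
maps onto $K[[t]]^N$. Hence $T_z=MK[[t]]^N$. In particular, $M$ has entries in
$K[[t]]$, and $T_z$ has codimension $\ord_t\det M$ in $K[[t]]^N$.
By \eqref{eq:tangent},
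\[
\codim V_\ell(z) \le \ord_t\det M=A_X(v)-\age(\gamma).
\]

Since $v$ satisfies $\Gamma$, the set $V_\ell(z)$ lies in a component $V$ of
$C(\Gamma)$. It remains to see that $0 \in V$.
The equations of $C(\Gamma)$ are weighted homogeneous, so the ideal of $V$ is
also weighted homogeneous. Thus $V$ is mapped into itself by setting all
coordinates of positive weight to zero. The remaining coordinates are the
$z_{i0}$ with $e_i=0$. They identify the image of this projection of $J_\ell$
with the fixed locus of $\gamma$, and $z \bmod t^\ell$ is sent to $P$.
So $V$ contains the closure of $P$, and hence the point $p$, which is the
origin.
\end{proof}

\begin{cor}\label{cor:K}
The variety $X=\bA^N_k/G$ satisfies \eqref{eq:K} at every closed point.
\end{cor}

\begin{proof}
After multiplying $f \in \fm_x$ by a unit, we may assume that $f \in R$.
Take $\ell$ large. In each chart, $C(\Gamma, f \ge m+1)$ is cut out of
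$C(\Gamma, f \ge m)$ by the single polynomial $f_m$, which vanishes at the
origin. By Krull's principal ideal theorem, $\codim_0$ increases by at most
one. Now apply Theorem \ref{thm:jets}.
\end{proof}

\section{Precise inversion of adjunction formula}\label{section:PIA}

This section shows that \eqref{eq:K} implies the PIA formula and is inherited
by klt Cartier divisors (Theorem \ref{thm:restrict}).

Let $Y$ be any normal $\mathbb{Q}$-Gorenstein variety, and let $D \subset Y$ be
a Cartier prime divisor which is klt at a closed point $x \in D$.
Shrinking $Y$ and using Theorem \ref{thm:plt}, we assume that
$D=\operatorname{div}(f)$ is klt and that $(Y,D)$ is plt.

\begin{prop}\label{prop:limit}
Let $\Gamma=(\fa_i \ge n_i)_i$ be a contact condition at $x \in Y$ with
$\fa_i\cO_D \ne 0$ for all $i$, and put $\Gamma|_D:=(\fa_i\cO_D \ge n_i)_i$.
Then, for all sufficiently large $m$,
\[
\Phi_Y(\Gamma,\, f \ge m)-m=\Phi_D(\Gamma|_D).
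\]
\end{prop}

\begin{proof}
Take a log resolution $\pi$ of $(\Gamma, f \ge m)$, independent of $m$, with
prime divisors $E_0,E_1,E_2,\dots$, where $E_0$ is the strict transform of $D$.
Put $\mu_j:=\ord_{E_j}(f)$ and $b_j:=a_j-\mu_j$.
Then $\mu_0=1$, $b_0=0$ and $m_{i0}=0$. Since $(Y,D)$ is plt, we have $b_j>0$
for $j \ge 1$. Choose $\lambda>0$ such that $\mu_j \le \lambda b_j$ for all
$j \ge 1$.

Adjunction gives
\[
K_{E_0}+\sum_{j \ge 1}(1-b_j)E_j|_{E_0}=(\pi|_{E_0})^*K_D,
\]
and $E_0$, with the divisors $E_j|_{E_0}$, is a log resolution of $\Gamma|_D$.
By Lemma \ref{lem:snc}, the number $\varphi:=\Phi_D(\Gamma|_D)$ is the minimum
of $\sum_{j \ge 1}b_ju_j$ over the tuples $(u_j)_{j \ge 1}$ admissible for
$\Gamma|_D$. By the same lemma, $\Phi_Y(\Gamma, f \ge m)$ is the minimum of
\begin{equation}\label{eq:sum}
\sum_{j \ge 0}\mu_ju_j+\sum_{j \ge 1}b_ju_j
\end{equation}
over the tuples $(u_j)_{j \ge 0}$ which are admissible for $\Gamma$ and whose
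first sum is at least $m$. Let $m \ge \lambda\varphi$.

If $(u_j)_{j \ge 1}$ attains $\varphi$, then
$\sum_{j \ge 1}\mu_ju_j \le \lambda\varphi \le m$.
Adding the entry $u_0:=m-\sum_{j \ge 1}\mu_ju_j$ gives a tuple admissible for
$(\Gamma, f \ge m)$ for which \eqref{eq:sum} equals $m+\varphi$.

Conversely, let $(u_j)_{j \ge 0}$ be admissible for $(\Gamma, f \ge m)$.
It suffices to show that $\sum_{j \ge 1}b_ju_j \ge \varphi$.
If $u_0>0$, this holds because $(u_j)_{j \ge 1}$ is admissible for $\Gamma|_D$.
If $u_0=0$, it follows from
\[
\lambda\sum_{j \ge 1}b_ju_j \ge \sum_{j \ge 1}\mu_ju_j \ge m
\ge \lambda\varphi. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:restrict}
Assume that $Y$ satisfies \eqref{eq:K} at $x$.
\begin{enumerate}
\item $D$ satisfies \eqref{eq:K} at $x$.
\item We have $\mld_x(Y,\fa\cO_Y(-D))=\mld_x(D,\fa\cO_D)$ for every
$\mathbb{R}$-ideal sheaf $\fa$ on $Y$ whose cosupport does not contain $D$.
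\end{enumerate}
\end{thm}

\begin{proof}
(1) Every contact condition on $D$ has the form $\Gamma|_D$, and every non-zero
element of the maximal ideal of $\cO_{D,x}$ has the form $g|_D$ with
$g \in \fm_x$. For $n \ge 0$ and $m \gg 0$, Proposition \ref{prop:limit} and
\eqref{eq:K} for $Y$ give
\begin{align*}
\Phi_D(\Gamma|_D,\, g|_D \ge n+1)
&=\Phi_Y(\Gamma,\, g \ge n+1,\, f \ge m)-m\\
&\le \Phi_Y(\Gamma,\, g \ge n,\, f \ge m)-m+1\\
&=\Phi_D(\Gamma|_D,\, g|_D \ge n)+1.
\end{align*}

(2) If $D$ is a point, then $Y$ is a smooth curve and both sides are zero.
Otherwise, write $\fa=\prod_i\fa_i^{r_i}$, and let $\Gamma_n$ be as in
\eqref{eq:mld}. By \eqref{eq:K}, the sequence $\Phi_Y(\Gamma_n, f \ge m)-m$ is
non-increasing in $m$. Its infimum is therefore its eventual value
$\Phi_D(\Gamma_n|_D)$. Using \eqref{eq:mld} on $Y$ and on $D$, we obtain
\begin{align*}
\mld_x\bigl(Y,\fa\cO_Y(-D)\bigr)
&=\inf_{n,m}\Bigl\{\Phi_Y(\Gamma_n,\, f \ge m)-m-\sum_i r_in_i\Bigr\}\\
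&=\inf_{n}\Bigl\{\Phi_D(\Gamma_n|_D)-\sum_i r_in_i\Bigr\}
=\mld_x(D,\fa\cO_D). \qedhere
\end{align*}
\end{proof}

\begin{rmk}
The klt assumption on $D$ enters through the inequalities $b_j>0$.
They do the work which is done by \cite{HM07} and \cite{GHS03} in
\cite[Claim 5.2]{NS22}.
\end{rmk}

\section{Proof of the main theorems}\label{section:main}

Let $X=\bA^N_k/G$ be as in Section \ref{section:arcs}.

\begin{prop}\label{prop:hyperquot}
Let $Y \subset X$ be a subvariety of codimension $c$ which is klt at a closed
point $x \in Y$, and whose ideal in $\cO_{X,x}$ is $(f_1,\dots,f_c)$.
For $0 \le i \le c$, let $Y_i$ be the subscheme defined by $f_1,\dots,f_i$ near
$x$. Then each $Y_i$ is a klt variety near $x$ and satisfies \eqref{eq:K} at
$x$.
\end{prop}

\begin{proof}
Since $X$ is Cohen--Macaulay, $f_1,\dots,f_c$ is a regular sequence.
A local ring essentially of finite type over $k$ is a normal domain if its
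quotient by a non-zero-divisor is one \cite[5.12.7]{EGA}.
So, by descending induction from $Y_c=Y$, each $Y_i$ is a normal variety near
$x$. By adjunction, starting from $Y_0=X$, each $Y_i$ is
$\mathbb{Q}$-Gorenstein near $x$. By Theorem \ref{thm:plt} and descending
induction, each $Y_i$ is klt near $x$.
Finally, \eqref{eq:K} holds for $Y_0$ by Corollary \ref{cor:K}, and it passes
from $Y_i$ to $Y_{i+1}$ by Theorem \ref{thm:restrict}(1).
\end{proof}

\begin{cor}\label{cor:PIA}
Let $Y \subset X$ be a subvariety of codimension $c$ whose ideal is generated
by $c$ elements at a closed point $x \in Y$.
Let $D \subset Y$ be a Cartier prime divisor which contains $x$ and is klt
there. Then every $\mathbb{R}$-ideal sheaf $\fa$ on $Y$ whose cosupport does
not contain $D$ satisfies
\[
\mld_x\bigl(Y,\fa\cO_Y(-D)\bigr)=\mld_x(D,\fa\cO_D).
\]
\end{cor}

\begin{proof}
The ideal of $D$ in $\cO_{X,x}$ is generated by the $c$ equations of $Y$ and one
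further element. Proposition \ref{prop:hyperquot}, applied to $D$, shows that
$Y$ is klt near $x$ and satisfies \eqref{eq:K} at $x$.
Now apply Theorem \ref{thm:restrict}(2).
\end{proof}

\begin{thm}\label{thm:LSC}
Let $Y \subset X$ be a klt subvariety of codimension $c$ whose ideal is locally
generated by $c$ elements. Then $y \mapsto \mld_y(Y,\fa)$ is lower
semi-continuous on the closed points of $Y$ for every $\mathbb{R}$-ideal sheaf
$\fa=\prod_i\fa_i^{r_i}$ on $Y$.
\end{thm}

\begin{proof}
We may assume that $\dim Y \ge 1$. The locus where $(Y,\fa)$ is not log
canonical is closed, and the function equals $-\infty$ on it
(cf.\ \cite[Corollary 2.31]{KM98}). Removing this locus, we may assume that
$(Y,\fa)$ is log canonical.
Fix $a \in \mathbb{R}$, and let $\Sigma$ be the set of closed points $y$ with
$\mld_y(Y,\fa) \le a$. Let $Z$ be an irreducible component of the closure of
$\Sigma$, let $e:=\dim Z$, and let $x \in Z$ be a closed point.
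We must show that $x \in \Sigma$.

Take a log resolution $\pi \colon W \to Y$ of $\fa$, with prime divisors $E_j$,
such that $\pi^{-1}(Z)$ is either $W$ or a union of some of the $E_j$.
Put $b_j:=a_{E_j}(Y,\fa) \ge 0$.
A \textit{stratum} is $W$ itself or a component of an intersection of some of
the $E_j$. Since $\Sigma \cap Z$ is dense in $Z$, we can choose
$y \in \Sigma \cap Z$ so general that every stratum $S$ with
$y \in \pi(S) \subset Z$ satisfies
\[
\pi(S)=Z, \qquad \codim_S\bigl(S \cap \pi^{-1}(y)\bigr)=e.
\]

Let $F$ be a prime divisor over $Y$ with center $\{y\}$, and let $C$ be its
center on $W$. Put $J:=\{j \mid C \subset E_j\}$, and let $S$ be the component
of $\bigcap_{j \in J}E_j$ containing $C$, with $S=W$ if $J=\emptyset$.
By the choice of $\pi$, we have $y \in \pi(S) \subset Z$. Hence $\pi(S)=Z$ and
$\codim_SC \ge e$. At the generic point of $C$, the equations of the $E_j$
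$(j \in J)$ are completed to a regular system of parameters by $\codim_SC$
further elements, each of positive order along $F$.
Simple normal crossing pairs are log canonical, so
$a_F(W)-\sum_j\ord_F(E_j) \ge e$. It follows that
\begin{equation}\label{eq:generic_point}
a_F(Y,\fa) \ge e+\sum_{j \in J}b_j=e+A_Y(v)-v(\fa),
\end{equation}
where $v$ is the order of vanishing along $S$, or the trivial valuation if
$S=W$.

The center of $v$ on $Y$ is $Z$, so $v$ is a divisorial valuation at $x$.
Let $\Gamma$ be the contact condition at $x$ consisting of $\fa_i \ge v(\fa_i)$
for all $i$ and, if $Z \ne Y$, of $I_Z \ge 1$, where $I_Z$ is the ideal of $Z$.
Then $v$ satisfies $\Gamma$. Choose $g_1,\dots,g_e \in \fm_x$ which restrict to
a system of parameters of $\cO_{Z,x}$.
By Proposition \ref{prop:hyperquot}, $Y$ satisfies \eqref{eq:K} at $x$.
Applying it $e$ times with $m=0$ gives
\[
\Phi_Y(\Gamma,\, g_1 \ge 1,\dots,g_e \ge 1) \le \Phi_Y(\Gamma)+e \le A_Y(v)+e.
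\]
Let $v'$ attain the left-hand side. It is positive on the $\fm_x$-primary ideal
$I_Z+(g_1,\dots,g_e)$, so its center is $\{x\}$. Moreover,
$v'(\fa) \ge v(\fa)$. By \eqref{eq:generic_point},
\[
\mld_x(Y,\fa) \le A_Y(v')-v'(\fa) \le A_Y(v)+e-v(\fa) \le a_F(Y,\fa).
\]
Taking the infimum over $F$ gives $\mld_x(Y,\fa) \le \mld_y(Y,\fa) \le a$.
\end{proof}

\begin{thebibliography}{EMY03}

\bibitem[Amb99]{Amb99}
F. Ambro, \textit{On minimal log discrepancies},
Math. Res. Lett. \textbf{6} (1999), 573--580.

\bibitem[dFD20]{dFD20}
T. de Fernex and R. Docampo, \textit{Differentials on the arc space},
Duke Math. J. \textbf{169} (2020), 353--396.

\bibitem[DL02]{DL02}
J. Denef and F. Loeser, \textit{Motivic integration, quotient singularities and
the McKay correspondence}, Compositio Math. \textbf{131} (2002), 267--290.

\bibitem[EGA]{EGA}
A. Grothendieck, \textit{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, seconde
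partie}, Publ. Math. IH\'ES \textbf{24} (1965).

\bibitem[ELM04]{ELM04}
L. Ein, R. Lazarsfeld, and M. Musta\c{t}\u{a}, \textit{Contact loci in arc
spaces}, Compos. Math. \textbf{140} (2004), 1229--1244.

\bibitem[EM04]{EM04}
L. Ein and M. Musta\c{t}\u{a}, \textit{Inversion of adjunction for local
complete intersection varieties}, Amer. J. Math. \textbf{126} (2004),
1355--1365.

\bibitem[EMY03]{EMY03}
L. Ein, M. Musta\c{t}\u{a}, and T. Yasuda, \textit{Jet schemes, log
discrepancies and inversion of adjunction}, Invent. Math. \textbf{153} (2003),
519--535.

\bibitem[GHS03]{GHS03}
T. Graber, J. Harris, and J. Starr, \textit{Families of rationally connected
varieties}, J. Amer. Math. Soc. \textbf{16} (2003), 57--67.

\bibitem[GNS26]{GNS26}
Y. Gongyo, Y. Nakamura, and K. Shibata, \textit{Lower semi-continuity of minimal
log discrepancies implies precise inversion of adjunction for dlt pairs},
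arXiv:2612.20564.

\bibitem[HM07]{HM07}
C. D. Hacon and J. McKernan, \textit{On Shokurov's rational connectedness
conjecture}, Duke Math. J. \textbf{138} (2007), 119--136.

\bibitem[KM98]{KM98}
J. Koll\'ar and S. Mori, \textit{Birational geometry of algebraic varieties},
Cambridge Tracts in Mathematics, vol. 134, Cambridge University Press, 1998.

\bibitem[Kol92]{Kol92}
J. Koll\'ar (ed.), \textit{Flips and abundance for algebraic threefolds},
Ast\'erisque \textbf{211} (1992).

\bibitem[Lan26]{Lan26}
A. Landi, \textit{Minimal log discrepancies are lower semicontinuous and
bounded}, arXiv:2611.30971.

\bibitem[Liu26]{Liu26}
J. Liu, \textit{Lower semicontinuity of minimal log discrepancies},
preprint, December 2026, as cited in \cite{GNS26}.

\bibitem[Nak16]{Nak16}
Y. Nakamura, \textit{On semi-continuity problems for minimal log
discrepancies}, J. Reine Angew. Math. \textbf{711} (2016), 167--187.

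\bibitem[NS22]{NS22}
Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient
singularities}, Algebr. Geom. \textbf{9} (2022), 214--251.

\bibitem[NS25]{NS25}
Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient
singularities II: non-linear actions}, Algebr. Geom. \textbf{12} (2025),
443--496.

\bibitem[NS26a]{NS26a}
Y. Nakamura and K. Shibata, \textit{Inversion of adjunction for quotient
singularities III: semi-invariant case}, J. Lond. Math. Soc. (2) \textbf{113}
(2026), Paper No. e70545.

\bibitem[NS26b]{NS26b}
Y. Nakamura and K. Shibata, \textit{A counterexample to the PIA conjecture for
minimal log discrepancies}, Duke Math. J. \textbf{175} (2026), 1715--1736.

\bibitem[NS26c]{NS26c}
Y. Nakamura and K. Shibata, \textit{A characterization of virtually free actions
via arc spaces and its application to the lower semi-continuity conjecture},
arXiv:2606.24592.

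\bibitem[NS26d]{NS26d}
Y. Nakamura and K. Shibata, \textit{Precise inversion of adjunction in dimension
four}, arXiv:2611.38971.

\bibitem[Sho04]{Sho04}
V. V. Shokurov, \textit{Letters of a bi-rationalist V. Minimal log discrepancies
and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004),
315--336.

\bibitem[Yas04]{Yas04}
T. Yasuda, \textit{Twisted jets, motivic measures and orbifold cohomology},
Compos. Math. \textbf{140} (2004), 396--422.

\end{thebibliography}

\end{document}
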